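\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\X}{\mathbb X}
\nc{\Y}{\mathbb Y}
\nc{\V}{\mathbb V}
\nc{\cA}{\mathcal A}
\nc{\cC}{\mathcal C}
\nc{\cD}{\mathcal D}
\nc{\cG}{\mathcal G}
\nc{\cK}{\mathcal K}
\nc{\cP}{\mathcal P}
\nc{\fM}{\mathfrak M}
\nc{\fO}{\mathfrak O}
\nc{\fT}{\mathfrak T}
\nc{\fY}{\mathfrak Y}
\nc{\fC}{\mathfrak C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Coker}{Coker}
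\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CC}{CC}

\begin{document}
\title[Desingularization in Euclidean and tubular type]{Desingularization of quiver Grassmannians for algebras of Euclidean and tubular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize all quiver Grassmannians over piecewise hereditary algebras of Euclidean or tubular type and over their repetitive algebras, as well as all Quot schemes on elliptic curves. It follows that the intersection cohomology of every irreducible component of such a quiver Grassmannian is even and of Tate type.
\end{abstract}
\maketitle

\section{Introduction}

The quiver Grassmannian $\Gr_{\bf e}(M)$ is the projective scheme of submodules of dimension vector ${\bf e}$ of a module $M$. For representations of Dynkin quivers, Cerulli Irelli, Feigin and Reineke \cite{CFR} resolved its irreducible components by representation theory, and named intersection cohomology among the intended applications. Keller and Scherotzke \cite{KS} extended the construction to iterated tilted algebras of Dynkin type and their repetitive algebras, and Crawley-Boevey and Sauter \cite{CS} to representation-finite algebras. Pressland and Sauter \cite{PS} allow any algebra, provided that $M$ generates, or cogenerates, only finitely many indecomposables.

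All these constructions rest on the endomorphism algebra of a finite list of indecomposables. Some restriction is needed, since every projective variety is a quiver Grassmannian of any given wild acyclic quiver \cite{R}. But the finiteness condition already fails for $A\oplus A^*$ over the Kronecker algebra $A$. Over a tubular algebra, the module $A\oplus A^*$ both generates and cogenerates infinitely many one-parameter families.

We treat arbitrary modules over the tame counterparts of the algebras of \cite{KS}. Let $k$ be an algebraically closed field of any characteristic. We say that a finite dimensional algebra $A$ is piecewise hereditary of Dynkin, Euclidean or tubular type if it is derived equivalent to the path algebra of a Dynkin or Euclidean quiver, or to a tubular algebra. Its repetitive algebra is denoted by $\widehat A$; every $A$-module is an $\widehat A$-module.

\begin{thm}\label{main}
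Let $\cG$ be one of the following schemes:
\begin{enumerate}
\item a quiver Grassmannian $\Gr_{\bf e}(M)$ of a finite dimensional $\widehat A$-module $M$, where $A$ is piecewise hereditary of Dynkin, Euclidean or tubular type;
\item the Quot scheme of subsheaves, of a fixed numerical class, of a coherent sheaf $M$ on an elliptic curve or on a domestic or tubular weighted projective line.
\end{enumerate}
For every irreducible component $\cC$ of $\cG$, with its reduced structure, the construction of Section~\ref{desing} gives a smooth projective variety $\widetilde\cC$ and an $\Aut(M)$-equivariant birational morphism $\widetilde\cC\to\cC$.
\end{thm}

The point of the theorem is the construction. Resolutions exist abstractly in characteristic zero, and general results in positive characteristic have been announced (see \cite{JS}); we use neither. Our varieties $\widetilde\cC$ are assembled from vector bundles and torsion sheaves on a curve, and this gives control of their cohomology.

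\begin{thm}\label{ih}
Let $k=\mathbb C$ and let $\cC$ be as in Theorem~\ref{main}. For modules and for weighted projective lines, $IH^i(\cC,\mathbb Q)$ vanishes for odd $i$, and $IH^{2j}(\cC,\mathbb Q)$ is of Hodge type $(j,j)$. For an elliptic curve $X$, the Hodge structure $IH^i(\cC,\mathbb Q)$ is a sum of direct summands of Hodge structures $H^j(X^n,\mathbb Q)(-m)$. The same statements hold for $H^*(\widetilde\cC,\mathbb Q)$.
\end{thm}

Every other derived equivalence class of connected piecewise hereditary algebras contains an algebra for which Theorem~\ref{ih} fails (see Section~\ref{examples}). As in \cite{CFR}, we do not claim that the desingularization is an isomorphism over the smooth locus. We do not treat arbitrary tame algebras; general string algebras, for instance, are not covered.

The singularities of $\cG$ come from the singularities of the moduli of the subobject $U$ and from the jumping of $\Hom(U,M)$. We remove both by regarding $U$ as a complex of sheaves on a curve and eliminating its Harder--Narasimhan factors one phase at a time, in the manner of Langton \cite{La}. Each elimination is performed by a correspondence which is \emph{projective over the old object and smooth over the new one}. Such correspondences can be composed without any transversality condition.

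To eliminate a whole family of tubes we need a new space $\fT$, built from complete collineations of torsion sheaves. The proof of its smoothness is modelled on Drinfeld's interpolation between attractors and repellers \cite{DG}. Complete collineations have also been applied to Quot schemes, namely to the smooth Quot scheme of a trivial bundle on $\mathbb P^1$, by Hu and Shao \cite{HS}. A second correspondence, related to the construction of Kraft and Procesi \cite{KP}, shortens $M$ inside a tube.

Section~\ref{reminder} recalls what we need on curves and on moduli of complexes, and Section~\ref{cuts} introduces the notion on which the induction is based. The stack $\fT$ is studied in Section~\ref{complete} and the two correspondences in Section~\ref{corr}. The induction is carried out in Section~\ref{existence}. Section~\ref{desing} proves the two theorems, and Section~\ref{examples} contains examples.

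\section{Reminder on curves and on moduli of complexes}\label{reminder}

\subsection{Curves}
Let $\X$ be an elliptic curve or a weighted projective line with $\deg\omega\le0$, regarded as a root stack over its coarse curve $X$. Coherent sheaves on $\X$ are the same as coherent modules over a hereditary order $\cA$ on $X$. Let $\cD$ be the bounded derived category of $\X$, with its dg structure. We use the following standard facts \cite{At,BK,GL,LM}.

The category of coherent sheaves is hereditary, with Serre duality $\Ext^1(F,G)\simeq\Hom(G,F\otimes\omega)^*$. The function $\zeta=-\deg+\sqrt{-1}\,{\rm rk}$ takes values in a lattice and defines slope stability. We write $\cP(\phi)$ for the finite length category of semistable objects of phase $\phi\in\mathbb R$. Thus $\cP(\phi+1)=\cP(\phi)[1]$, sheaves have phases in $(0,1]$, and $\cP(1)$ consists of the torsion sheaves. Every object is a finite sum $U=\bigoplus U_\phi$ with $U_\phi\in\cP(\phi)$. The conditions $U\in\cP(\le\phi)$ and $U\in\cP(<\phi)$ are open in families. Note that $\cP(\le1)=\cD^{\ge0}$. Twisting by a line bundle preserves semistability and the order of phases. For $\cP(\phi)\neq0$ there are two cases.
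\begin{enumerate}
\item[(T)] If $\deg\omega=0$ or $\phi\in\mathbb Z$, there is a dg autoequivalence of $\cD$ which preserves semistability and the order of phases, and maps $\cP(\phi)$ onto $\cP(1)$.
\item[(E)] If $\deg\omega<0$ and $\phi\notin\mathbb Z$, then $\cP(\phi)$ has finitely many indecomposables $E_1,\dots,E_r$. They are exceptional, and $\RHom(E_i,E_j)=0$ for $i\ne j$. Moreover, Serre duality gives $\Hom(U,E_j[n])=0$ for $U\in\cP(\le\phi)$ and $n\ge1$.
\end{enumerate}
The mass $m(U)=\sum|\zeta(U_\phi)|$ satisfies $m(U)\le m(U')+m(U'')$ for each triangle $U'\to U\to U''$, see \cite{Ik}.

\subsection{Moduli}
Points are closed points. The \emph{amplitude} of a perfect complex on a stack is the range of degrees in which its derived fibres have cohomology. Bounds on the amplitude are open conditions. We put $\fib=\cone[-1]$.

Let $\fM$ be the derived moduli stack of objects of $\cD$, or of the bounded derived category of a triangular finite dimensional algebra. By \cite{TV} it is locally geometric and locally of finite presentation, with tangent complex $\RHom(U,U)[1]$ at $U$. We also write $U$ for the universal object and its pullbacks. A \emph{bounded family} is a quasi-compact open substack of $\fM$. Its members have only finitely many Harder--Narasimhan types.

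We use derived stacks for the sake of the following criterion: a morphism locally of finite presentation is smooth if and only if its relative tangent complex has amplitude $\le0$. Here are two instances.
\begin{itemize}
\item The total space $\V(E)$ of a perfect complex $E$ of amplitude $\le0$ is smooth over the base. We call it a \emph{generalized vector bundle}.
\item For a fixed object $D$, the stack of triangles $D'\to D\to D''$ has tangent complex $\RHom(D',D'')$.
\end{itemize}
A derived stack which is smooth over $k$ is an underived, possibly higher, Artin stack. All other terms refer to classical truncations. In particular this applies to fibres, and a morphism is called \emph{projective} if its truncation is representable and proper and has a relatively ample line bundle over every quasi-compact open substack.

\section{Cuts and flattenings}\label{cuts}

Let $\Y$ be $\X$, a point, or $B\mu_p$. Let $D$ be a perfect complex on $\Y\times S$, where $S$ is a scheme of finite type. A \emph{cut} of $D$ is a triangle of perfect complexes
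$$D'\to D\to D''$$
such that, for all $s\in S$, the complex $D'_s$ has cohomology in degrees $\le0$ and $D''_s$ has cohomology in degrees $\ge0$.

\begin{lem}\label{cutlemma}
The cuts of $D$ with a fixed numerical class of $D'$ are represented by a projective $S$-scheme. If the class is that of $\tau^{\le0}D_s$ or of $\tau^{\le-1}D_s$, the fibre over $s$ is a single reduced point, given by this truncation.
\end{lem}

\begin{proof}
Locally on $S$, represent $D$ by a bounded complex of vector bundles, with stupid truncations $\sigma^{\ge1}D\to D\to\sigma^{\le0}D$. Given a cut, put $Q=\cone(\sigma^{\ge1}D\to D'')$. The triangles
$$D'\to\sigma^{\le0}D\to Q,\qquad D''\to Q\to(\sigma^{\ge1}D)[1]$$
show that every $Q_s$ is concentrated in degree $0$. Hence $Q$ is an $S$-flat sheaf, and by the first triangle it is a quotient of $\Coker d^{-1}$.

Conversely, such a quotient defines $D'$ by the first triangle. The space of maps $D'\to(\sigma^{\ge1}D)[1]$ is discrete and embeds into $\Hom(H^0D',D^1)$. Therefore $D'\to\sigma^{\le0}D$ lifts to $D$ if and only if $d^0$ factors through $Q$, and then the space of lifts is contractible. This is a closed condition on the Quot scheme of $\Coker d^{-1}$.

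Grothendieck's ample bundle $\det R\Gamma(Q(n))$, where sheaves on $\X$ are viewed as $\cA$-modules, differs from $\det R\Gamma(D''(n))$ by a line bundle on $S$. The latter does not depend on the local choices, which gives projectivity, also over a base stack. Finally, the fibre over $s$ parametrizes subsheaves of $H^0(D_s)$. In the two stated cases the subsheaf is everything or zero.
\end{proof}

\begin{definition}
Let $M$ be an object and $\fO$ a bounded family. A \emph{flattening} of $M$ over $\fO$ consists of a smooth stack $\fY$, a projective morphism $\pi:\fY\to\fO$, and a morphism of perfect complexes on $\fY$
$$\kappa:\cK\to\RHom(U,M)$$
such that $\cK$ has amplitude $\le0$ and $\cone\kappa$ has amplitude $\ge0$.

A point $y\in\fY$ is \emph{good} if the fibre of $\pi$ through $y$ is a single reduced point and $\cone\kappa$ has amplitude $\ge1$ at $y$. We call $M$ \emph{flattenable over} $\fO$ if there are finitely many flattenings such that every point of $\fO$ is the image of a good point of one of them.
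\end{definition}

If $U$ and $M$ are modules or sheaves, this says that $\cK$ is a vector bundle whose fibres are subspaces of $\Hom(U,M)$, with equality at the good points.

\begin{rem}\label{transport}
Let $\fO\stackrel{a}{\leftarrow}\fC\stackrel{b}{\to}\fM$ be a correspondence with $a$ projective and $b$ smooth. Then $b(\fC)$ is a bounded family. If $\fY'$ is a flattening over $b(\fC)$, then $\fY=\fC\times_\fM\fY'$ is smooth over $k$ and projective over $\fO$. If the fibre of $a$ over $U$ is a reduced point $z$, and $y'$ is a good point over $b(z)$, then the fibre of $\fY$ over $U$ is the reduced point $(z,y')$.
\end{rem}

\section{The stack $\fT$}\label{complete}

\subsection{Complete collineations of modules}
Let $V$ and $V'$ be vector spaces of dimensions $n+\ell$ and $n$. Let $\CC(V,V')$ be the blowup of $\Hom(V,V')$ in the product of the ideals of minors of sizes $1,\dots,n$. We recall its structure \cite{Va,Th}. It is smooth. Its points, the complete collineations, consist of a linear map $c$, two flags
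$${\rm Ker}\,c=K_0\supsetneq\dots\supsetneq K_r,\qquad {\rm Im}\,c=I_0\subsetneq\dots\subsetneq I_r=V',$$
and isomorphisms $K_{j-1}/K_j\simeq I_j/I_{j-1}$, each given up to a scalar. The subspace $K_r$ defines a fibration over $\Gr_\ell(V)$ with fibres $\CC(V/K_r,V')$.

For $V=V'=k^n$, the space is covered by the $\GL_n\times\GL_n$-translates of a chart $N^-\times\mathbb A^n\times N^+$. Here $N^\pm$ are the unitriangular groups, and $(u,t,u')$ lies over $u\,d(t)\,u'$, where
$$d(t)={\rm diag}(t_1,t_1t_2,\dots,t_1\cdots t_n).$$

Let $B$ be the algebra of sections of $\cA$ on an affine open subset of $X$. It is finitely generated and hereditary, so the scheme $Y(V)$ of $B$-module structures on $V$ is smooth. Let
$$\Theta(V,V')\subset\CC(V,V')\times Y(V)\times Y(V')$$
be the set of triples for which all $K_j$ and $I_j$ are submodules, and $c$ and all the isomorphisms are $B$-linear.

\begin{lem}\label{graph}
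The subset $\Theta(V,V')$ is closed. With its reduced structure, it is smooth over $\CC(V,V')$. In particular, it is the closure of the locus where $c$ is surjective.
\end{lem}

\begin{proof}
Fix a subspace $K\subset V$. The module structures preserving $K$ form a vector bundle over $Y(K)\times Y(V/K)$, since $\dim\Hom-\dim\Ext^1$ is locally constant. Using the fibration over $\Gr_\ell(V)$, we may thus assume $V=V'=k^n$. By equivariance, it suffices to work over $\mathbb A^n$.

Generators of $B$ embed $Y=Y(V)$ into $R=\End(V)^s$. Define a subbundle $\mathbb A^n\times R\hookrightarrow\mathbb A^n\times R\times R$, $(t,z)\mapsto(t,y,y')$, by the following formulas for the entries of each matrix:
$$(y_{pq},y'_{pq})=
\begin{cases}
(z_{pq},\ t_{q+1}\cdots t_p\,z_{pq})&\text{if }p\ge q,\\
(t_{p+1}\cdots t_q\,z_{pq},\ z_{pq})&\text{if }p<q.
\end{cases}$$
If all $t_i\ne0$, its fibre is the graph $y'=d(t)\,y\,d(t)^{-1}$. Using the torus action, we may bring any other point to the form $t\in\{0,1\}^n$. The zeros of $t$ then divide the indices into blocks. The fibre consists of the pairs in which $y$ is block lower triangular, $y'$ is block upper triangular, and both have the same block diagonal part $y_0$. Hence $\Theta$ is, as a set, the intersection of the subbundle with $\mathbb A^n\times Y\times Y$.

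Fix a point $(t,z)$ of $\Theta$ with $t\in\{0,1\}^n$. The point $y_0$ lies in the closures of the orbits of $y$ and of $y'$ under the diagonal torus, so $y_0\in Y$. The ideal of $Y$ is generated by the matrix entries of the relations of $B$. These are eigenfunctions of the torus. Since $Y$ is smooth, we can choose entries $f_1,\dots,f_h$ which have independent differentials at $y_0$ and define $Y$ near $y_0$. They define $Y$ on a torus-stable open set, which therefore contains $y$ and $y'$. If $f_j$ is an entry in position $(p,q)$, define a function on $\mathbb A^n\times R$ by
$$g_j=f_j(y)\ \text{ if }p\ge q,\qquad g_j=f_j(y')\ \text{ if }p<q.$$

Restrict the $g_j$ to the fibre over $t$. The point $y_0$ is fixed by the block scalar matrices, so $df_j$ at $y_0$ involves only the block containing $(p,q)$. On that block the argument of $f_j$ equals $z$. Thus $dg_j=df_j$ at $y_0$, and these differentials are independent. Now let $\mathbb G_m$ scale the block $(a,b)$ of $z$ with weight $|a-b|$. This action contracts $z$ to $y_0$. It acts on each of $y$ and $y'$ by conjugation, so the $g_j$ are eigenfunctions. Their differentials along the fibre are therefore independent at $z$ as well.

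It follows that $\{g_1=\dots=g_h=0\}$ is smooth over $\mathbb A^n$ near $(t,z)$. It contains $\Theta$, and near $(t,z)$ it agrees with $\Theta$ over $\mathbb G_m^n$. By smoothness the part over $\mathbb G_m^n$ is dense in it, so it coincides with $\Theta$ near $(t,z)$.
\end{proof}

\subsection{Complete torsion complexes}
Let $\fM_{\rm tor}\subset\fM$ be the open substack of complexes $C$ whose cohomology is torsion and lies in degrees $-1$ and $0$. Let $\fT^\circ$ be the open substack where $H^0C=0$. It is isomorphic to the smooth stack of torsion sheaves. Viewing $C$ as a complex of $\cA$-modules, we get a coherent sheaf $H^0R\Gamma(X,C)$ on the classical truncation of $\fM_{\rm tor}$.

\begin{definition}
Let $\fT$ be the blowup of the closure of $\fT^\circ$ in the product of the Fitting ideals of $H^0R\Gamma(X,C)$.
\end{definition}

The product is locally finite and is the unit ideal on $\fT^\circ$. Thus $\fT\to\fM_{\rm tor}$ is projective, and an isomorphism over $\fT^\circ$.

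\begin{prop}\label{Tsmooth}
The stack $\fT$ is smooth. Its points over $C$ consist of flags of subsheaves
$$H^{-1}C=K_0\supsetneq\dots\supsetneq K_r,\qquad 0=I_0\subsetneq\dots\subsetneq I_r=H^0C,$$
and isomorphisms $K_{j-1}/K_j\simeq I_j/I_{j-1}$ up to scalars.
\end{prop}

\begin{proof}
Send a morphism $c:T\to T'$ of torsion sheaves to its cone. The resulting map of stacks has relative tangent complex $\RHom(T',T[1])$, of amplitude $[-1,0]$, so it is smooth. It is onto $\fM_{\rm tor}$, since every $C$ is the cone of a zero map.

Now choose an affine open set containing the supports, and bases in the spaces of sections $V$ and $V'$. This gives a smooth cover of the truncation of $\fM_{\rm tor}$ by the schemes
$$\{(c,y,y')\in\Hom(V,V')\times Y(V)\times Y(V')\,:\,c\text{ is $B$-linear}\}.$$
On such a scheme $\fT^\circ$ is the locus where $c$ is surjective, and the Fitting ideals are the ideals of minors of $c$. Closures and blowups commute with smooth base change. Hence $\fT$ pulls back to $\Theta(V,V')$, and Lemma~\ref{graph} applies.
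\end{proof}

\section{Two correspondences}\label{corr}

\subsection{Removing the highest phase of $U$}

\begin{prop}\label{reject}
Let $\cP(\phi)\neq0$ and let $\fO$ be a bounded family in $\cP(\le\phi)$. There are finitely many correspondences $\fO\stackrel{a}{\leftarrow}\fC\stackrel{b}{\to}\fM$, each carrying a triangle $U\to W\to C$ in which $U$ is classified by $a$ and $W$ by $b$, such that:
\begin{enumerate}
\item $a$ is projective and $b$ is smooth;
\item at every point, $W\in\cP(<\phi)$ and $C\simeq T[1]\oplus T'$, where $T,T'\in\cP(\phi)$ and $m(T')\le m(T)$;
\item for every $U\in\fO$, one of the maps $a$ has as fibre over $U$ a single reduced point, at which $T'=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (T) we may assume $\phi=1$. Let $\fC$ parametrize an object $W\in\cP(<1)$, a point of $\fT$ whose complex $C$ has a fixed class, and a morphism $W\to C$ whose fibre $U$ lies in $\fO$. The class of $C$ runs through the finitely many classes of $U_\phi[1]$ for $U\in\fO$.

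For a torsion sheaf $T$ and $n\ge1$, we have
$$\Hom(W,T[n])\simeq\Hom(T[n-1],W\otimes\omega)^*=0.$$
So $\RHom(W,C)$ has amplitude $\le0$. Therefore $\fC$ is open in a generalized vector bundle over the product of $\fT$ and the stack of the $W$. By Proposition~\ref{Tsmooth}, $b$ is smooth. The same proposition shows that $[T]-[T']=[K_r]$ is the class of an object of $\cP(\phi)$. This statement is invariant under autoequivalences and gives the inequality in (2).

To study $a$, we use the duality $(\_)^\vee=R\mathcal Hom(\_,\mathcal O_\X)$. It takes a torsion sheaf to a torsion sheaf in degree $1$. Hence $W\in\cP(<1)$ if and only if $W^\vee\in\cD^{\le0}$. For $U\in\cP(\le1)$, the complex $U^\vee$ lies in $\cD^{\le1}$ and $H^1(U^\vee)$ is torsion. It follows that the triangles $U\to W\to C$ with $W\in\cP(<1)$ and $C\in\fM_{\rm tor}$ are the same as the cuts
$$W^\vee\to U^\vee\to C^\vee[1]$$
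whose third term has rank zero. By Lemma~\ref{cutlemma} and the projectivity of $\fT\to\fM_{\rm tor}$, the map $a$ is projective. If $C$ has the class of $U_\phi[1]$, the scheme of cuts is the reduced point $W^\vee=\tau^{\le0}U^\vee$. There $C$ lies in $\fT^\circ$, which proves (3).

In case (E), let $\fC$ parametrize $U\in\fO$ together with cuts
$$D_j'\to\RHom(E_j,U[1])\to D_j''\qquad(j=1,\dots,r).$$
The classes of the $D'_j$ are fixed, and run through the classes of $\Hom(E_j,U)[1]$ for $U\in\fO$. Put $C=\bigoplus E_j\otimes D'_j$ and $W=\fib(C\to U[1])$, so that $D''_j=\RHom(E_j,W[1])$. Lemma~\ref{cutlemma} gives (3) and the projectivity of $a$.

The complex $D'_j$ has amplitude $[-1,0]$, with $H^{-1}D'_j=\Hom(E_j,U)$. By the choice of classes, $\dim H^0D'_j\le\dim H^{-1}D'_j$. So $C=T[1]\oplus T'$ with $T=U_\phi$ and $m(T')\le m(T)$. The triangle $U/U_\phi\to W\to T'$ shows that $W\in\cP(\le\phi)$. Since $\Hom(E_j,W)=H^{-1}D''_j=0$, we get $W\in\cP(<\phi)$.

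Conversely, any $W\in\cP(<\phi)$, any complexes $D'_j$ of amplitude $[-1,0]$ and any map $W\to C$ define cuts as above. The stack of complexes of vector spaces of amplitude $[-1,0]$ is smooth, and $\RHom(W,C)$ has amplitude $\le0$ by (E). Hence $b$ is smooth, as in the first case.
\end{proof}

\begin{cor}\label{rejectcor}
In Proposition~\ref{reject} we have $m(W)\le m(U)$, and no phase of $W$ is below the lowest phase of $U$. If $M\in\cP(<\phi)$ is flattenable over each $b(\fC)$, it is flattenable over $\fO$.
\end{cor}

\begin{proof}
The cone of $T\to U$ is an extension of $W$ by $T'[-1]$, so it lies in $\cP(<\phi)$. Thus $T=U_\phi$, and there is a triangle $U/U_\phi\to W\to T'$. Together with $m(T')\le m(T)$, this proves the first statement.

Given a flattening $(\fY',\cK',\kappa')$ over $b(\fC)$, form $\fY$ as in Remark~\ref{transport}, and let $\kappa$ be the composition
$$\cK'\to\RHom(W,M)\to\RHom(U,M).$$
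At each point, the cone of the second map is $\RHom(T,M)\oplus\RHom(T',M)[1]$. Since $M\in\cP(<\phi)$, it has amplitude $\ge0$, and amplitude $\ge1$ if $T'=0$. So we obtain flattenings, and (3) provides the good points.
\end{proof}

\subsection{Shortening the torsion of $M$}
Let $x\in X$, and let $i:B\mu_p\to\X$ be the reduced fibre over $x$, where $p\ge1$ is the weight of $x$. It is a Cartier divisor, and we write $(x)$ for the corresponding twist. All functors are derived, so $i^!=i^*(x)[-1]$. For $M\in\cP(\le1)$, the complex $i^*M$ has amplitude $\ge-1$. We put
$$F_M=\tau^{\le-1}i^*M,\qquad Z_M=\tau^{\ge0}i^*M,\qquad M'=\fib(M\to i_*Z_M).$$
If $M=R\oplus N$ with $R$ a torsion sheaf and $N\in\cP(<1)$, then
\begin{equation}\label{Mprime}
M'={\rm Im}(R(-x)\to R)\oplus N(-x).
\end{equation}

\begin{prop}\label{radical}
If $M'$ is flattenable over all bounded families, then $M$ is flattenable over every bounded family $\fO$ in $\cP(\le1)$.
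\end{prop}

\begin{proof}
Consider the dg category of triples $(U,Z,i^*U\to Z)$. Put
$$F=\fib(i^*U\to Z),\qquad U'=\fib(U\to i_*Z).$$
Rotating the triangle $U'\to U\to i_*Z$ and using adjunction identifies this category with that of triples $(U',Z,Z\to i^*U'(x))$. Apply $i^!$ to the same triangle and use the standard triangle $Z\to i^!i_*Z\to Z(x)[-1]$. The octahedral axiom then gives a triangle
\begin{equation}\label{rotated}
Z\to i^*U'(x)\to F(x).
\end{equation}

Let $\fC$ parametrize $U\in\fO$ together with a cut $F\to i^*U\to Z$. The class of $F$ is fixed, and runs through the finitely many classes of $\tau^{\le-1}i^*U$ for $U\in\fO$. Let $a$ classify $U$ and let $b$ classify $U'$. The map $a$ is projective by Lemma~\ref{cutlemma}. By \eqref{rotated}, the relative tangent complex of $b$ is $\RHom(Z,F(x))$. It has amplitude $\le0$, so $b$ is smooth.

Let $H$ be the complex of morphisms of triples from $(U,Z)$ to $(M,Z_M)$. Computing it in the two descriptions of the category gives triangles
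\begin{gather*}
H\to\RHom(U,M)\to\RHom(F,Z_M),\\
H\to\RHom(U',M')\to\RHom(Z,F_M(x)).
\end{gather*}
The third term of the first triangle has amplitude $\ge0$, and that of the second has amplitude $\le-1$.

Given a flattening $(\fY',\cK',\kappa')$ of $M'$ over $b(\fC)$, form $\fY$ as in Remark~\ref{transport}, and put
$$\cK=\fib\bigl(\cK'\to\RHom(Z,F_M(x))\bigr).$$
This complex has amplitude $\le0$ and maps to $H$ with cone $\cone\kappa'$. So the cone of the composition $\kappa:\cK\to H\to\RHom(U,M)$ is an extension of $\RHom(F,Z_M)$ by $\cone\kappa'$, and has amplitude $\ge0$.

Finally, let $U\in\fO$. For the class of $\tau^{\le-1}i^*U$, the fibre of $a$ is the reduced point $F=\tau^{\le-1}i^*U$. There $\RHom(F,Z_M)$ has amplitude $\ge1$. Hence a good point over $U'$ gives a good point over $U$.
\end{proof}

\section{Existence of flattenings}\label{existence}

\subsection{Complexes of sheaves}

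\begin{thm}\label{flatD}
Every object $M$ of $\cD$ is flattenable over every bounded family $\fO$.
\end{thm}

\begin{proof}
Suppose that $M\in\cP(\le\psi)$. Let $m_0$ bound the masses and $\phi_0$ the phases of the members of $\fO$. Since $\zeta$ takes values in a lattice, semistable objects of mass at most $m_0$ have only finitely many phases in $(\psi,\phi_0]$. Apply Corollary~\ref{rejectcor} to these phases in decreasing order. The mass bound persists at each step. After finitely many steps, we are reduced to finitely many bounded families in $\cP(\le\psi)$. No phase of their members is below the lowest phase occurring in $\fO$.

If $M=0$, we choose $\psi$ below all phases occurring in $\fO$. The resulting families contain only the zero object. Each is thus empty or ${\rm Spec}\,k$, and there is nothing to prove.

For $M\ne0$ we use induction, first on the number of phases of $M$, and then on the length in $\cP(\psi)$ of the summand $M_\psi$ of highest phase. By the first paragraph, we may assume that $\fO$ lies in $\cP(\le\psi)$. Write $M=M_\psi\oplus N$.

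In case (E), the object $N$ is flattenable by induction, and $\RHom(U,M_\psi)$ has amplitude $\le0$. We add this complex to $\cK$ as a direct summand.

In case (T), we may assume $\psi=1$. Choose $x$ in the support of $M_\psi$. By \eqref{Mprime}, either $M'$ has fewer phases than $M$, or it has the same number and a shorter summand of highest phase. So the induction hypothesis and Proposition~\ref{radical} apply.
\end{proof}

\subsection{Modules}
Let $A$ be as in Theorem~\ref{main}; we may assume it is basic. In Euclidean and tubular type, $D^b({\rm mod}\,A)$ is dg equivalent to $\cD$ for a weighted projective line $\X$ \cite{GL,LM}. A Dynkin quiver is a full subquiver of a Euclidean one, so in Dynkin type $D^b({\rm mod}\,A)$ is the orthogonal of an exceptional object in such a category $\cD$. In all cases the moduli stack of $D^b({\rm mod}\,A)$ is open in that of $\cD$. Thus Theorem~\ref{flatD} holds for $D^b({\rm mod}\,A)$.

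We recall the shape of $\widehat A$ from \cite{H1}. It has one copy of the vertices of $A$ in each level $n\in\mathbb Z$. Let $\nu$ lower the level by one. Since $A$ is triangular, the vertices can be numbered by the integers, level by level, so that $\nu$ is a translation and the following holds. The indecomposable projective $P_u$ is the injective hull of the simple module at $\nu u$. It is supported on the interval $[\nu u,u]$ and is one-dimensional at both ends.

For $u$ of level $\ge0$, let $\Lambda_u$ be the full subalgebra on the vertices $w\le u$ of level $\ge0$. Up to a shift of levels, every finite dimensional $\widehat A$-module is a $\Lambda_u$-module for some $u$.

\begin{prop}\label{flatrep}
Every $\Lambda_u$-module is flattenable over every bounded family of $\Lambda_u$-modules.
\end{prop}

\begin{proof}
Let $\fM_u$ be the open substack of objects $U\in D^{\le0}({\rm mod}\,\Lambda_u)$ such that the complex of vector spaces $U_w$ is concentrated in degree $0$ for all $w\le\nu u$. We show by induction that each $M\in D^{\le0}({\rm mod}\,\Lambda_u)$ is flattenable over the bounded families in $\fM_u$. In level $0$ this follows from the case of $A$.

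Let $u$ have level $\ge1$, and put
$$\overline U=\cone(P_u\otimes U_u\to U).$$
Then $\overline U_u=0$, and $\overline U_w=U_w$ for $w<\nu u$. So $\overline U\in\fM_{u-1}$.

To give $U$ is to give $\overline U$, a complex of vector spaces $K$, and a map $\overline U\to P_u\otimes K[1]$. Since $P_u$ is injective, the latter is the same as a map $\overline U_{\nu u}\to K[1]$, and its fibre is $L=U_{\nu u}$. Equivalently, we give $\overline U$, the vector space $L$, and a map $L\to\overline U_{\nu u}$. Thus $\fM_u$ is open in the generalized vector bundle
$$\V(\RHom(L,\overline U_{\nu u}))\quad\text{over}\quad\fM_{u-1}\times\coprod_lB\GL_l.$$
In particular, $\fM_u\to\fM_{u-1}$ is smooth.

Pull back a flattening $\overline\kappa$ of $\overline M$ along this map. There is a triangle
$$L^*\otimes M_u\to\RHom(U,M)\to\RHom(\overline U,\overline M),$$
whose first term has amplitude $\le0$. Let $\kappa$ be the base change of $\overline\kappa$ along the second arrow. Its source has amplitude $\le0$, and $\cone\kappa=\cone\overline\kappa$. We obtain a flattening of $M$ in which all points over good points are good.
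\end{proof}

\section{Construction of the desingularization}\label{desing}

\subsection{The construction}
Let $\cG$ be as in Theorem~\ref{main}. Choose a bounded family $\fO$ of modules, or of sheaves, containing all the subobjects parametrized by $\cG$. Then $\cG$ is the open part of the classical truncation of $\V(\RHom(U,M))$ where the homomorphism $U\to M$ is injective.

Take the finitely many flattenings constructed in Theorem~\ref{flatD} or Proposition~\ref{flatrep}. On each of them $\RHom(U,M)$ has amplitude $\ge0$, so $\cK$ is a vector bundle. We define
$$\widetilde\cG_\fY=\{(y,f)\in\V(\cK)\,:\,\kappa(f):U_y\to M\text{ is injective}\}.$$
Let $\rho:\widetilde\cG_\fY\to\cG$ send $(y,f)$ to the image of $\kappa(f)$.

\begin{proof}[Proof of Theorem~\ref{main}]
The stack $\widetilde\cG_\fY$ is open in a vector bundle over $\fY$, hence smooth. Locally on $\fY$, represent $\RHom(U,M)$ by a complex of vector bundles $E^0\to E^1\to\cdots$. As $\cone\kappa$ has amplitude $\ge0$, the map $\cK\to E^0$ is the inclusion of a subbundle. Hence $\widetilde\cG_\fY$ is closed in $\fY\times_\fO\cG$, which is projective over $\cG$. So $\widetilde\cG_\fY$ is a smooth projective scheme.

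Let $U\subset M$ be a point of $\cG$ such that $U$ is the image of a good point $y$. Then $\cK_y=\Hom(U,M)$. So the fibre of $\rho$ is a nonempty closed subscheme of the fibre of $\pi$, that is, a reduced point.

There are finitely many flattenings. For one of them, such points are therefore dense in $\cC$. Then some connected component $\widetilde\cC$ of $\widetilde\cG_\fY$ has image containing $\cC$. This image is irreducible, so it equals $\cC$. A proper morphism is a closed immersion over the open set where its fibres have length at most one. Thus $\widetilde\cC\to\cC$ is birational.

Finally, consider the connected component of $\fY$ under $\widetilde\cC$. It contains a good point, so $\cK_y=\Hom(U_y,M)$ on a dense open part of it. Over this component $\V(\cK)$ is therefore stable under $\Aut(M)$. This group is connected, so it acts on $\widetilde\cC$, and $\rho$ is equivariant.
\end{proof}

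\subsection{Intersection cohomology}
Let $k=\mathbb C$. The rational cohomology $H^i(\fY)$ of a smooth Artin stack of finite type has a mixed Hodge structure with weights $\ge i$, defined by a smooth simplicial resolution \cite{De}. Call $\fY$ \emph{admissible} if, for all $i$, every simple subquotient of $W_iH^i(\fY)$ occurs in some $H^j(X^n)(-m)$. The following rules hold for smooth stacks.
\begin{enumerate}
\item[(a)] Open substacks of admissible stacks are admissible.
\item[(b)] A stack with a finite stratification by smooth admissible substacks is admissible.
\item[(c)] Products of admissible stacks, and generalized vector bundles over them, are admissible. So is $BG$ for a connected linear group $G$.
\item[(d)] Suppose that, for every $N$, some generalized vector bundle over $\fY$ has an admissible open substack whose complement has codimension greater than $N$. Then $\fY$ is admissible.
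\end{enumerate}
Indeed, for a smooth closed substack $\mathfrak Z$ of codimension $c$, the Gysin sequence and the bound on weights give an exact sequence
$$(W_{i-2c}H^{i-2c}(\mathfrak Z))(-c)\to W_iH^i(\fY)\to W_iH^i(\fY\setminus\mathfrak Z)\to0.$$
Removing smooth strata one at a time proves (a) and (b). It also proves (d), since a generalized vector bundle has the cohomology of its base. Rule (c) follows from this last fact, the K\"unneth formula, and the fact that $H^*(BG)$ is of Tate type.

\begin{lem}\label{Tadm}
Quasi-compact open substacks of $\fT$ are admissible. So are those of the stack of complexes of vector spaces of amplitude $[-1,0]$.
\end{lem}

\begin{proof}
Let $X^\circ\subset X$ be the complement of the weighted points. The stack of sheaves of length $n$ on $X^\circ$ with a complete flag is an iterated generalized vector bundle over $(X^\circ\times B\mathbb G_m)^n$. It is projective and surjective over the smooth stack of sheaves of length $n$, so the cohomology of the latter injects into its cohomology. Hence both are admissible.

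In each class there are only finitely many sheaves supported at the weighted points, and their automorphism groups are connected. By (b) and (c), the stack of torsion sheaves on $\X$ of a given class is admissible.

Stratify $\fT$ by $r$ and by the classes of the sheaves $K_j$ of Proposition~\ref{Tsmooth}. The strata are smooth by Lemma~\ref{graph}. A stratum is built in three steps.
\begin{itemize}
\item Choose the torsion sheaves $K_{j-1}/K_j$ and $K_r$, and $r$ lines. The sheaf $I_j/I_{j-1}$ is the tensor product of $K_{j-1}/K_j$ with the $j$-th line.
\item Form the successive extensions which give $H^{-1}C$ and $H^0C$. Each is parametrized by a space $\V(\RHom(T_2,T_1[1]))$ for torsion sheaves $T_1,T_2$.
\item Form $C$, which is parametrized by $\V(\RHom(H^0C,(H^{-1}C)[2]))$.
\end{itemize}
The last two steps are generalized vector bundles, so the strata are admissible.

For complexes $D$ of vector spaces, stratify by the dimensions of the cohomology. The strata are the generalized vector bundles $\V(\Hom(H^0D,H^{-1}D)[2])$ over $B\GL_a\times B\GL_b$.
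\end{proof}

\begin{lem}\label{Yadm}
All the stacks $\fY$ constructed in Section~\ref{existence} are admissible.
\end{lem}

\begin{proof}
They arise from ${\rm Spec}\,k$ by finitely many steps $\fY'\rightsquigarrow\fY$. In Corollary~\ref{rejectcor}, the stack $\fY$ is open in a generalized vector bundle over the product of $\fY'$ with stacks from Lemma~\ref{Tadm}. In Proposition~\ref{flatrep}, it is open in a generalized vector bundle over finitely many stacks $\fY'\times B\GL_l$. Both steps preserve admissibility.

In Proposition~\ref{radical}, the stack $\fY$ is open in the stack of triangles $Z\to D\to F(x)$ over $\fY'$. Here $D=i^*U'(x)$ has amplitude $\ge-1$, while $Z$ has amplitude $\ge0$ and $F$ has amplitude $[-1,0]$. Fix a representation $L$ of $\mu_p$. Let $\fY^\sharp$ be the open part of the generalized vector bundle $\V(\RHom(L,F(x)))$ over $\fY$ where $L\to H^0F(x)$ is surjective. Its complement has arbitrarily large codimension if all multiplicities in $L$ are large. By (d), it suffices to show that $\fY^\sharp$ is admissible.

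On $\fY^\sharp$, the cone of $L\to F(x)$ is $L_1[1]$ for a vector bundle $L_1$ with an action of $\mu_p$. Put $G=\fib(D\to L_1[1])$. There is a triangle $Z\to G\to L$, so $G$ has amplitude $\ge0$. Conversely, $L_1$ and the maps $D\to L_1[1]$ and $G\to L$ determine all the data. Thus $\fY^\sharp$ is obtained from $\fY'\times B\Aut(L_1)$ by passing to an open part of $\V(\RHom(D,L_1[1]))$, and then to an open part of $\V(\RHom(G,L))$. Both complexes have amplitude $\le0$, so (a) and (c) apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ih}]
The variety $\widetilde\cC$ is open in a vector bundle over $\fY$, so it is admissible by Lemma~\ref{Yadm}. It is smooth and projective, so $H^i(\widetilde\cC)=W_iH^i(\widetilde\cC)$, and this Hodge structure is semisimple. It is thus a sum of direct summands of Hodge structures $H^j(X^n)(-m)$. Except in the elliptic case we have $X=\mathbb P^1$, and these are of Tate type. By the decomposition theorem for Hodge modules \cite{Sa}, $IH^i(\cC)$ is a direct summand of the Hodge structure $H^i(\widetilde\cC)$.
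\end{proof}

\section{Examples}\label{examples}

\subsection{The Kronecker quiver}
The singularities resolved by $\fT$ do occur in quiver Grassmannians. Let $P$ and $I$ be the indecomposable representations of the quiver $1\rightrightarrows2$ of dimension vectors $(1,2)$ and $(2,1)$. Take $M=(P\oplus I)^n$ and ${\bf e}=(n,2n)$. Then $M_1=M_2=(k^n)^3$, and the two arrows send $(v_0,v_1,v_2)$ to $(v_0,0,v_1)$ and $(0,v_0,v_2)$.

Consider the open set where $U_1$ is the image of $v\mapsto(cv,v,yv)$ and $U_2$ is the kernel of $(w_1,w_2,w_3)\mapsto w_1+y'w_2-c'w_3$, for $n\times n$ matrices $c,c',y,y'$. The pair $(U_1,U_2)$ is a subrepresentation if and only if $c'=c$ and $y'c=cy$. So $\Gr_{\bf e}(M)$ contains the scheme of intertwiners
$$\{(c,y,y')\,:\,y'c=cy\}$$
as an open subscheme. The closure of the locus where $c$ is invertible is an irreducible component of it, of dimension $2n^2$. It is resolved by the variety $\Theta(k^n,k^n)$ for $B=k[z]$, which is a vector bundle of rank $n^2$ over $\CC(k^n,k^n)$.

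Every regular representation of dimension vector $(1,1)$ is both a quotient of $P$ and a subrepresentation of $I$. So $M$ does not satisfy either finiteness condition of \cite{PS}.

\subsection{Wild types}
By Happel's theorem \cite{H2}, a connected piecewise hereditary algebra is derived equivalent to a path algebra or to a canonical algebra. If it is not of Dynkin, Euclidean or tubular type, this path algebra or canonical algebra is wild. A wild canonical algebra has the path algebra of a wild star as a factor algebra. In both cases, every projective variety is a quiver Grassmannian over it by \cite{R}. A smooth curve of positive genus then violates the conclusion of Theorem~\ref{ih}, and an extension of Theorem~\ref{main} to this algebra would resolve all projective varieties.

\end{document}
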